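\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\modulus}{mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[The Covering Lemma in all dimensions]{The Kahn--Lyubich Covering Lemma and Quasi-Additivity Law in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

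\begin{document}

\begin{abstract}
The Covering Lemma of Kahn and Lyubich says that the modulus of a nearly degenerate annulus transforms under a branched covering according to a local degree, whatever the global degree may be. Its known proofs are two-dimensional. We prove it for proper quasiregular maps of the ball, and of uniform domains with connected complement, in every dimension $n\ge 2$. We also prove the Quasi-Additivity Law for conformal capacity in $\R^n$, with the optimal exponent. In both results the required degeneration is linear in the degree or in the number of islands.

The main new ingredient replaces the Gauss--Bonnet step of the hyperbolic area method. Outside $O(D)$ unit quasihyperbolic balls, a proper $K$-quasiregular map of degree $D$ has bounded valence and bounded contraction, with bounds independent of $D$.
\end{abstract}

\maketitle

\section{Introduction}

The Quasi-Additivity Law and the Covering Lemma of Kahn and Lyubich \cite{KL} are the basic estimates of the Near-Degenerate Regime. They supply the a priori bounds behind local connectivity and rigidity for polynomials of higher degree \cite{KLLC, KvS}. Their strength is that the complexity of a configuration (the number of islands, or the global degree) decides only when the estimate starts to apply, and is absent from the estimate itself.

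The argument in \cite{KL} sorts wide families of disjoint curves by their homotopy types and then passes to a Galois cover. Recently Drach \cite{Dr}, using the hyperbolic area method that originates in \cite{Ye}, found a short proof of the Covering Lemma that also applies in infinite degree. He suggested that it should extend to the Quasi-Additivity and Quasi-Invariance Laws. His proof removes the finitely many singular values and measures the cost by the Gauss--Bonnet formula.

Neither mechanism exists in dimension $n\ge3$. Curves do not separate, the branch set of a quasiregular map has no isolated points, and the degree does not bound the amount of branching. Indeed, a quasiregular map of the sphere can be totally ramified on a Cantor set \cite{Ri85, PW}. In this paper we show that the Kahn--Lyubich estimates nevertheless hold in all dimensions.

Let $n\ge2$. For an open set $G\subset\R^n$ and a compact set $A\subset G$, put
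\[
\capa(G,A)=\inf_u\int_G|\nabla u|^n\,dx,\qquad \modulus(G,A)=\capa(G,A)^{-1/(n-1)},
\]
where $u$ ranges over Lipschitz functions $0\le u\le1$ that are compactly supported in $G$ and equal to $1$ on $A$. For a pair of nested disks in the plane, $\modulus(G,A)$ is the usual modulus of the annulus $G\sm A$.

We call a domain $G\subsetneq\R^n$ \emph{admissible} if its complement in $\R^n\cup\{\infty\}$ is connected. In the plane these are the simply connected proper subdomains. We write $\delta_G(x)=\dist(x,\partial G)$. A domain $G$ is \emph{$\kappa$-uniform}, $\kappa\ge1$, if any $x,y\in G$ are joined in $G$ by a curve of length at most $\kappa|x-y|$ such that each point $z$ of the curve cuts it into two parts, the shorter of length at most $\kappa\,\delta_G(z)$. Balls and bounded Lipschitz domains are uniform.

A continuous map $f\in W^{1,n}_{\rm loc}$ is \emph{$K$-quasiregular} if
$K^{-1}\max_{|h|=1}|Df\,h|^n\le\det Df\le K\min_{|h|=1}|Df\,h|^n$
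almost everywhere. Non-constant quasiregular maps are discrete and open. If $f\colon U\to V$ is also proper, then all points of $V$ have the same finite number of preimages, counted with local index. This number is the \emph{degree} of $f$. Our standing assumption is the following.
\begin{itemize}
\item[$(*)$] The domains $U,V\subset\R^n$ are admissible, $U$ is $\kappa$-uniform, and $f\colon U\to V$ is a proper $K$-quasiregular map of degree $D$.
\end{itemize}

\begin{theorem}[The Covering Lemma in $\R^n$]\label{Thm:Main}
There is $C=C(n,K,\kappa)$ with the following property. Assume $(*)$. Let $\Lambda'\subset U$ and $B'\subset V$ be domains such that $f\colon\Lambda'\to B'$ is proper of degree $d$. Let $\Lambda\subset\Lambda'$ and $B\subset B'$ be continua with $f(\Lambda)\subset B$. If
\[
\modulus(U,\Lambda)<\eps:=(CD)^{-1/(n-1)},
\]
then
\begin{equation}\label{Eq:Main}
\modulus(V,B)\,\modulus(B',B)^{n-1}\le C\,d^{\,n/(n-1)}\modulus(U,\Lambda)^n .
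\end{equation}
If in addition the \emph{collar assumption} $\modulus(B',B)\ge\eta\,\modulus(U,\Lambda)$ holds for some $\eta>0$, then
\[
\modulus(U,\Lambda)\ge\frac{\eta^{n-1}}{C\,d^{\,n/(n-1)}}\,\modulus(V,B).
\]
\end{theorem}

For $n=2$ the last factor is $\eta/(Cd^2)$, as in \cite{KL, Dr}. Theorem~\ref{Thm:Main} is a special case of the next inequality, which plays the role of the Quasi-Invariance Law of \cite{KL}. It allows many islands and assumes no degeneration.

\begin{theorem}[Quasi-Invariance]\label{Thm:QI}
Assume $(*)$. Let $\Lambda'\subset U$ be an open set on which $f$ is at most $d$-to-one, and let $\Lambda\subset\Lambda'$ be a compact set with $N$ components. Then, with $C=C(n,K,\kappa)$,
\[
\capa(U,\Lambda)\le C\,\big(d\,\capa(V,f(\Lambda))\big)^{1/n}\,\capa(\Lambda',\Lambda)^{1-1/n}+C\,(D+N).
\]
\end{theorem}

The Quasi-Additivity Law needs no assumption on the shape of the domain.

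\begin{theorem}[The Quasi-Additivity Law in $\R^n$]\label{Thm:QA}
Let $G\subset\R^n$ be admissible, and let $A_1,\dots,A_k\subset G$ be pairwise disjoint compact sets with $N$ components in total. Put
\[
X=\capa\Big(G,\bigcup_iA_i\Big),\qquad Y=\sum_i\capa(G,A_i),\qquad Z=\sum_i\capa\Big(G\sm\bigcup_{j\ne i}A_j,\ A_i\Big).
\]
Then, with $C=C(n)$,
\[
Y\le C\,X^{1/n}Z^{1-1/n}+CN .
\]
In particular, $Y^n\le(2C)^nXZ^{n-1}$ as soon as $Y\ge2CN$.
\end{theorem}

The exponent $1/n$ is optimal, so the planar inequality $Y^2\le CXZ$ is false for $n\ge3$; see Remark~\ref{Rem:Sharp}.

Theorems~\ref{Thm:Main} and~\ref{Thm:QI} rest on the following structural result. Let $k_G$ be the \emph{quasihyperbolic distance} in $G$, given by the length element $|dx|/\delta_G(x)$. Let $\Delta_G(x,r)$ and $\ovl\Delta_G(x,r)$ be its open and closed balls. In a round ball, $k_G$ is comparable with the hyperbolic distance. Diameters are always Euclidean.

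\begin{theorem}[A Gauss--Bonnet bound for quasiregular maps]\label{Thm:GB}
Assume $(*)$. There is a set $F\subset U$ of at most $C(n)\,D$ points such that the following holds, with $C=C(n,K,\kappa)$, whenever $x\in U$ and $k_U(x,F)\ge1$:
\begin{enumerate}
\item every continuum $E\subset\ovl\Delta_U(x,1)$ that joins $x$ to the sphere $\{k_U(x,\cdot)=1\}$ satisfies
\[
\diam f(E)\ge C^{-1}\delta_V(f(x));
\]
\item $f$ is at most $C$-to-one on $\Delta_U(x,1)$.
\end{enumerate}
\end{theorem}

The linear bound on $\#F$ cannot be improved: the map $z^D$ is nearly constant on a subset of the unit disk whose hyperbolic area is comparable with $D$.

\begin{remark}[Quasiconformal balls and the planar case]
A quasiconformal homeomorphism changes capacities by a bounded factor. Hence Theorems~\ref{Thm:Main} and~\ref{Thm:QI} hold whenever $U$ is a $K$-quasiconformal image of a ball. By the Riemann mapping theorem this includes all planar disks. We thus recover the Covering Lemma of \cite{KL}, with a non-explicit absolute constant and with $\eps=1/(CD)$; in \cite{Dr}, $\eps$ is of order $D^{-3}$. Similarly, the threshold in Theorem~\ref{Thm:QA} is linear in $N$, while the counting argument of \cite{KL} gives one that grows faster than $N!$.
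\end{remark}

\begin{remark}[Related work]
From \cite{Dr} we take the plan of bounding a capacity by a mean of a volume and a collar energy, and of comparing volumes under $f$. Localizing capacity to Whitney balls by Hardy's inequality is a known technique; see \cite{LS} and the references there. Pulling back $n$-harmonic functions is a classical tool in value distribution \cite{EL, HKM}. Distortion estimates for quasiregular maps with constants \emph{depending} on the multiplicity are well known; see \cite{LP} for a recent account. Rickman and Srebro \cite{RS} showed that points of large local index cannot be evenly distributed. What is new in Theorem~\ref{Thm:GB} is that the degree bounds the size of the exceptional set and affects nothing else. Since critical points cannot be counted, we count clusters in a single fiber of $f$.
\end{remark}

\begin{remark}[Scope]
Unlike \cite{Dr}, we treat only maps of finite degree. For $n\ge3$ the constant in Theorem~\ref{Thm:GB} must depend on the shape of $U$; see Remark~\ref{Rem:Shape}. We do not know whether the same is true of Theorem~\ref{Thm:Main}. Since the shapes of puzzle pieces are not controlled a priori, we do not deduce rigidity results for quasiregular dynamics.
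\end{remark}

\section{Preliminary lemmas}

We write $\B(x,r)$ for the open Euclidean ball and $|W|$ for Lebesgue measure. The quasihyperbolic volume is $\Vol_G(W)=\int_W\delta_G^{-n}dx$. The letter $C$ denotes constants that may change from line to line and never depend on $D$, $d$ or $N$.

The metric $k_G$ is geodesic, its closed balls are compact, and
\begin{equation}\label{Eq:QH}
\begin{aligned}
k_G(x,y)\le r\quad&\Longrightarrow\quad |x-y|\le(e^r-1)\delta_G(x)\ \text{ and }\ e^{-r}\le\delta_G(y)/\delta_G(x)\le e^r,\\
|x-y|\le t\,\delta_G(x),\ t\le\tfrac12\quad&\Longrightarrow\quad k_G(x,y)\le2t;
\end{aligned}
\end{equation}
see \cite{GO}. We call a subset of $G$ \emph{separated} if its points are at mutual $k_G$-distance at least $1$. By \eqref{Eq:QH}, a ball $\Delta_G(x,r)$ has volume at most $C(n,r)$ and contains at most $C(n,r)$ points of any separated set.

Suppose $G$ is $\kappa$-uniform, and let $\gamma$ be a curve from $x$ to $y$ as in the definition. At arclength $s$ from $x$ on the first half of $\gamma$ we have $\delta_G\ge\max\{s/\kappa,\ \delta_G(x)-s\}$, and similarly on the second half. So the quasihyperbolic length of $\gamma$, and hence $k_G(x,y)$, is at most
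\begin{equation}\label{Eq:Unif}
C(\kappa)\log\Big(2+\frac{|x-y|}{\min\{\delta_G(x),\delta_G(y)\}}\Big).
\end{equation}

We will use four classical inequalities. Let $G$ be admissible, $\xi\in\R^n\sm G$ and $r>0$. Then $\R^n\sm G$ contains a continuum joining $\xi$ to $\partial\B(\xi,r)$. Thus $\R^n\sm G$ is uniformly $n$-fat with a constant depending only on $n$, and \emph{Hardy's inequality} \cite{Le} holds:
\begin{equation}\label{Eq:Hardy}
\int_G\frac{|u|^n}{\delta_G^n}\,dx\le C(n)\int_G|\nabla u|^n\,dx\qquad\text{for Lipschitz $u$ with compact support in $G$.}
\end{equation}
If $E$ is a continuum in a bounded open set $W$, then \cite[Lemma~5.9]{MRV}
\begin{equation}\label{Eq:MRV}
(\diam E)^n\le C(n)\,|W|\,\capa(W,E)^{n-1}.
\end{equation}
Finally, let $f$ be a non-constant $K$-quasiregular map, $W$ an open subset of its domain, and $A\subset W$ a compact set. Then \cite[Section~II.10]{Ri}
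\begin{align}
\capa(f(W),f(A))&\le K\capa(W,A),\label{Eq:Push}\\
\capa(W,A)&\le Kd\,\capa(f(W),f(A))\qquad\text{if $f\colon W\to f(W)$ is proper of degree $d$.}\label{Eq:Pull}
\end{align}

The first lemma says that capacity essentially counts unit quasihyperbolic balls.

\begin{lemma}\label{Lem:Count}
Let $G$ be admissible, let $A\subset G$ be compact, and let $S\subset A$ be separated.
\begin{enumerate}
\item If $S$ is a maximal separated subset of $A$, then $\capa(G,A)\le C(n)\,\#S$.
\item If $W$ is open and $A\subset W\subset G$, then
\[
\sum_{x\in S}\capa\big(W\cap\Delta_G(x,2),\ A\cap\ovl\Delta_G(x,1)\big)\le C(n)\capa(W,A).
\]
\item If each $x\in S$ lies in a subcontinuum of $A$ of diameter at least $\tau\delta_G(x)$, where $\tau>0$, then $\#S\le C(n,\tau)\capa(G,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $u=(1-k_G(\cdot,A))_+$ satisfies $|\nabla u|\le1/\delta_G$ and vanishes outside $\bigcup_{x\in S}\Delta_G(x,2)$. Its energy is at most the volume of this union.

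(2) Let $u$ be a test function for $(W,A)$, and put $\varphi_x=\min\{1,(3-2k_G(x,\cdot))_+\}$. Then $u\varphi_x$ is a test function for the term indexed by $x$, and $|\nabla(u\varphi_x)|\le|\nabla u|+2u/\delta_G$. The balls $\Delta_G(x,2)$ have bounded overlap. So the sum is at most $C\int_G(|\nabla u|^n+u^n\delta_G^{-n})\,dx$, and \eqref{Eq:Hardy} applies.

(3) We may assume $\tau\le1$. The continuum through $x$ has a subcontinuum that joins $x$ to the boundary of $\ovl\B(x,\tau\delta_G(x)/2)$ inside this ball. By \eqref{Eq:QH} the ball lies in $\ovl\Delta_G(x,1)$, and $|\Delta_G(x,2)|\le C\delta_G(x)^n$. Hence, by \eqref{Eq:MRV}, each term of the sum in (2) with $W=G$ is at least $1/C(n,\tau)$.
\end{proof}

The next lemma takes the place of the Cauchy--Schwarz inequality between area and energy in \cite{Dr}.

\begin{lemma}\label{Lem:Pack}
Let $G$ be admissible and let $A\subset G$ be compact. For $i$ in a finite set $I$, let $E_i\subset A$ be a continuum, $y_i\in E_i$ a point, and $W_i$ an open set such that
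\[
E_i\subset W_i\subset\Delta_G(y_i,L),\qquad\diam E_i\ge\tau\,\delta_G(y_i).
\]
If no point belongs to more than $m$ of the sets $W_i$, then
\[
\#I\le C(n,\tau,L)\,\big(m\capa(G,A)\big)^{1/n}\Big(\sum_{i\in I}\capa(W_i,E_i)\Big)^{1-1/n}.
\]
\end{lemma}

\begin{proof}
By \eqref{Eq:QH} we have $|W_i|\le e^{nL}\delta_G(y_i)^n\Vol_G(W_i)$. So \eqref{Eq:MRV} gives
\[
1\le C\,\Vol_G(W_i)^{1/n}\capa(W_i,E_i)^{1-1/n}.
\]
We sum over $i$ and apply H\"older's inequality. It remains to bound the sum of the volumes. Let $S$ be a maximal separated subset of $\{y_i:i\in I\}$. The balls $\Delta_G(y,L+1)$, $y\in S$, cover all the sets $W_i$. Therefore, by Lemma~\ref{Lem:Count}(3),
\[
\sum_{i\in I}\Vol_G(W_i)\le m\Vol_G\Big(\bigcup_{i\in I}W_i\Big)\le Cm\,\#S\le Cm\capa(G,A).\qedhere
\]
\end{proof}

We need a standard form of the quasiregular Schwarz lemma, and we include its short proof.

\begin{lemma}\label{Lem:Schwarz}
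If $f\colon U\to V$ is a non-constant $K$-quasiregular map between admissible domains, then
\[
k_V(f(x),f(y))\le L\,(k_U(x,y)+1),\qquad L=L(n,K).
\]
\end{lemma}

\begin{proof}
Let $A=\ovl\B(x,t\delta_U(x))$ with $0<t<1$. By \eqref{Eq:Push} and the formula for the capacity of a round ring,
\[
\capa(V,f(A))\le K\capa\big(\B(x,\delta_U(x)),A\big)=C(n)K\,(\log(1/t))^{1-n}.
\]
If $\diam f(A)\ge\delta_V(f(x))/2$, then Lemma~\ref{Lem:Count}(3) with $S=\{f(x)\}$ bounds the left-hand side below by a positive constant depending on $n$. This is impossible for a sufficiently small $t=t(n,K)$. For this $t$, \eqref{Eq:QH} shows that $f$ maps $\ovl\Delta_U(x,\log(1+t))$ into $\ovl\Delta_V(f(x),1)$, for every $x\in U$. Subdividing a geodesic gives the lemma.
\end{proof}

Let $R\ge1$ and $0<\sigma\le1$. We call a point $x\in U$ \emph{$(R,\sigma)$-flat} for $f\colon U\to V$ if
\[
f\big(\Delta_U(x,R)\big)\subset\Delta_V(f(x),\sigma).
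\]

\begin{lemma}\label{Lem:NonFlat}
Let $f$ be as in Lemma~\ref{Lem:Schwarz}. If $x$ is not $(R,\sigma)$-flat, then conclusions (1) and (2) of Theorem~\ref{Thm:GB} hold at $x$ with $C=C(n,K,R,\sigma)$.
\end{lemma}

\begin{proof}
Suppose not. Then there are maps $f_j\colon U_j\to V_j$ and non-flat points $x_j$ at which one fixed conclusion fails with constants $C_j\to\infty$. After translations and dilations we may assume $x_j=f_j(x_j)=0$ and $\delta_{U_j}(0)=\delta_{V_j}(0)=1$.

The continua $T_j=\ovl\Delta_{U_j}(0,R)$ are uniformly bounded, and $\delta_{U_j}\ge e^{-R}$ on $T_j$. Along a subsequence they converge in the Hausdorff metric to a continuum $T$. Let $\Omega$ be the open $e^{-R}/4$-neighborhood of $T$, and let $T'$ be the closed $e^{-R}/8$-neighborhood. For large $j$,
\[
T_j\subset T'\subset\Omega\subset\ovl\Delta_{U_j}(0,R+1).
\]
By Lemma~\ref{Lem:Schwarz} and \eqref{Eq:QH}, the maps $f_j$ are uniformly bounded on the domain $\Omega$. Bounded families of $K$-quasiregular maps are normal, and their limits are $K$-quasiregular or constant \cite[Chapters III and VI]{Ri}. So we may assume that $f_j\to g$ locally uniformly in $\Omega$. Since $0$ is not flat, $\max_{T_j}|f_j|\ge\sigma/2$. As $g(0)=0$, the map $g$ is non-constant, and therefore discrete.

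Suppose that (1) fails, for continua $E_j$. These have diameter at least $1/2$ by \eqref{Eq:QH}, while $\diam f_j(E_j)\to0$. Then $g$ vanishes on a Hausdorff limit of the $E_j$, which is a non-degenerate continuum. This contradicts discreteness.

Suppose that (2) fails. Each $z\in T'$ is the center of a ball $Q\Subset\Omega$ with $g(z)\notin g(\partial Q)$. Let $Q'$ be a sufficiently small concentric ball. For large $j$, the topological degree of $f_j|_Q$ over any point of $f_j(Q')$ equals that of $g|_Q$ over $g(z)$. Local indices are positive, so this number bounds the valence of $f_j$ on $Q'$. Finitely many such balls $Q'$ cover $T'$. Hence the valence of $f_j$ on $T_j$ stays bounded, a contradiction.
\end{proof}

Flat points will be detected by means of nonlinear potential theory. We call a function \emph{$K$-harmonic} if it is $\mathcal A$-harmonic in the sense of \cite[Chapter~3]{HKM}, that is, a continuous weak solution of $\diver\mathcal A(x,\nabla u)=0$, with exponent $p=n$, no weight, and
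\[
\mathcal A(x,h)\cdot h\ge K^{-1}|h|^n,\qquad|\mathcal A(x,h)|\le K|h|^{n-1}.
\]
The case $\mathcal A(x,h)=|h|^{n-2}h$ gives the \emph{$n$-harmonic} functions. We use the following facts, in which $C_0$ and $\alpha>0$ depend only on $n$ and $K$.

\begin{itemize}
\item[(H1)] If $v$ is $n$-harmonic in $\Omega$ and $f$ is $K$-quasiregular, then $v\circ f$ is $K$-harmonic in $f^{-1}(\Omega)$ \cite[14.38, 14.39]{HKM}.

\item[(H2)] If $u>0$ is $K$-harmonic in $\B(x,r)$, then $|\log(u(y)/u(x))|\le C_0(|y-x|/r)^\alpha$ for $|y-x|\le r/2$. This combines Harnack's inequality with H\"older continuity \cite[6.2, 6.6]{HKM}.

\item[(H3)] Let $G$ be admissible and $\xi\in\partial G$. If $u\ge0$ is $K$-harmonic in $G\cap\B(\xi,r)$ and tends to $0$ at each point of $\partial G\cap\B(\xi,r)$, then
\[
u(y)\le C_0\,(|y-\xi|/r)^\alpha\sup_{G\cap\B(\xi,r)}u,\qquad y\in G\cap\B(\xi,r).
\]
This is the boundary estimate \cite[6.18]{HKM} for a uniformly fat complement, together with the comparison principle.

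\item[(H4)] If $V$ is admissible and $B_0\subset V$ is a closed ball, then there is a positive $n$-harmonic function $v$ on $V\sm B_0$ such that $v(y)\to0$ as $y$ leaves every compact subset of $V$.
\end{itemize}

To obtain (H4), invert in $\partial B_0$; this preserves $n$-harmonicity. The image of $V\sm B_0$ is a bounded domain whose complementary components are non-degenerate. It is regular by the Wiener criterion \cite[Chapters~6 and~9]{HKM}, so we can solve the Dirichlet problem with data $1$ on $\partial B_0$ and $0$ on the rest of the boundary.

The last lemma of this section says that a positive solution cannot be almost constant near a part of the boundary where it vanishes. It is a form of Carleson's estimate, and the proof follows the usual scheme; compare \cite{CFMS, AS}.

\begin{lemma}\label{Lem:Carleson}
Let $U$ be admissible and $\kappa$-uniform, and put $M=2+6\kappa$. Let $\xi\in\partial U$ and $r>0$ satisfy $U\not\subset\B(\xi,2r)$. Suppose that $u>0$ is $K$-harmonic in $U\cap\B(\xi,Mr)$ and tends to $0$ at each point of $\partial U\cap\B(\xi,Mr)$. Then there are $a,b\in U\cap\ovl\B(\xi,r)$ with
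\[
\delta_U(a)\ge\lambda r,\qquad\delta_U(b)\ge\lambda r,\qquad u(b)\le u(a)/8,
\]
where $\lambda=\lambda(n,K,\kappa)>0$.
\end{lemma}

\begin{proof}
Let $0<s\le r$. Join a point of $U\cap\B(\xi,s/2)$ to a point of $U\sm\B(\xi,2r)$ by a curve as in the definition of uniformity. It contains a point $a_s$ with $|a_s-\xi|=s$, and then $\delta_U(a_s)\ge s/(2\kappa)$. Put $a=a_r$, and normalize $u$ by $u(a)=1$.

Let $z\in U\cap\B(\xi,2r)$. The curve from $a$ to $z$ given by uniformity lies in $\ovl\B(\xi,(1+3\kappa)r)$. For $y$ on this curve we have $\delta_U(y)\le|y-\xi|$, so $\B(y,\delta_U(y))\subset U\cap\B(\xi,Mr)$. Applying (H2) along the curve and using \eqref{Eq:Unif}, we obtain
\begin{equation}\label{Eq:Chain}
u(z)\le C_1\,(r/\delta_U(z))^\beta,
\end{equation}
where $C_1$ and $\beta>0$ depend only on $n,K,\kappa$.

Put $\rho(z)=2r-|z-\xi|$ and
\[
H=\sup\big\{(\rho(z)/r)^\beta u(z):z\in U\cap\B(\xi,2r)\big\}.
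\]
This number is finite, because $u$ extends by zero to a continuous function on $\ovl\B(\xi,2r)$. Fix $\theta\in(0,1/8)$ with $C_0(4\theta)^\alpha2^\beta\le1/2$. We consider two cases for $z\in U\cap\B(\xi,2r)$.

If $\delta_U(z)\ge\theta\rho(z)$, then $(\rho(z)/r)^\beta u(z)\le C_1\theta^{-\beta}$ by \eqref{Eq:Chain}.

If $\delta_U(z)<\theta\rho(z)$, let $\zeta\in\partial U$ be a point nearest to $z$. On $\B(\zeta,\rho(z)/4)$ we have $\rho\ge\rho(z)/2$, and hence $u\le H(2r/\rho(z))^\beta$. By (H3) at $\zeta$,
\[
(\rho(z)/r)^\beta u(z)\le C_0(4\theta)^\alpha2^\beta H\le H/2 .
\]

It follows that $H\le C_1\theta^{-\beta}$. In particular $u\le C_1\theta^{-\beta}$ on $U\cap\B(\xi,r)$. By (H3) at $\xi$, we have $u(a_s)\le C_0C_1\theta^{-\beta}(s/r)^\alpha$ for $s<r$. This is at most $1/8$ when $s/r$ is a sufficiently small constant depending on $n,K,\kappa$. For this $s$ we take $b=a_s$ and $\lambda=s/(2\kappa r)$.
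\end{proof}

\section{Proof of Theorem~\ref{Thm:GB}}

We will show that a suitable fiber of $f$ has two points near each flat point $x$, at a distance comparable with $\delta_U(x)$ from each other. The following elementary lemma says that a finite set can serve only linearly many locations and scales in this way.

\begin{lemma}\label{Lem:Tree}
Let $P\subset\R^n$ be finite, and let $F\subset U$ be separated. Suppose that for each $x\in F$, writing $t=\delta_U(x)$, there are $p_1,p_2\in P\cap\B(x,3t)$ with $t/2\le|p_1-p_2|\le3t/2$. Then $\#F\le C(n)\,\#P$.
\end{lemma}

\begin{proof}
Choose sets $P_j\subset P$, $j\in\Z$, such that $P_{j+1}\subset P_j$ and $P_j$ is a maximal subset of $P$ with mutual Euclidean distances at least $2^j$. To do so, take one fixed point for all large $j$, and add points as $j$ decreases. Since the sets are nested, there are at most $5\,\#P$ pairs $(q,j)$ with $q\in P_j\sm P_{j+5}$.

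Given $x\in F$, choose $j$ with $8\cdot2^j\le t<16\cdot2^j$. By maximality there are $q_1,q_2\in P_j$ with $|q_i-p_i|<2^j$. Then
\[
2\cdot2^j<|q_1-q_2|<26\cdot2^j<2^{j+5}.
\]
So $q_1$ and $q_2$ are distinct, and one of them, say $q$, is not in $P_{j+5}$. Assign the pair $(q,j)$ to $x$.

All points $x$ assigned to a given pair lie in $\B(q,49\cdot2^j)$. By \eqref{Eq:QH} their mutual Euclidean distances are at least $4\cdot2^j$. Hence there are at most $C(n)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:GB}]
We first fix the flatness parameters. By (H2) and \eqref{Eq:QH}, there is $\sigma=\sigma(n)\in(0,1)$ with the following property. For every $y\in V$ we have $\Delta_V(y,\sigma)\subset\B(y,\delta_V(y)/4)$, and every positive $n$-harmonic function $v$ on $\B(y,\delta_V(y)/2)$ satisfies
\begin{equation}\label{Eq:Sigma}
v(y)/2\le v\le2v(y)\qquad\text{on }\Delta_V(y,\sigma).
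\end{equation}
Let $M$ and $\lambda$ be as in Lemma~\ref{Lem:Carleson}. By \eqref{Eq:Unif}, there is $R=R(n,K,\kappa)\ge1$ such that for all $x,z\in U$
\begin{equation}\label{Eq:R}
|z-x|\le3\delta_U(x)\ \text{ and }\ \delta_U(z)\ge\frac{\lambda\,\delta_U(x)}{8M}\qquad\Longrightarrow\qquad z\in\Delta_U(x,R).
\end{equation}

It is enough to prove that every finite separated set $F$ of $(R,\sigma)$-flat points has at most $C(n)D$ elements. Indeed, we can then take $F$ to be maximal. No point at distance at least $1$ from $F$ is flat, and Lemma~\ref{Lem:NonFlat} gives the theorem.

So let $F$ be such a finite set. Choose a point $y_0\in V$ outside the compact set
\[
\bigcup_{x\in F}\ovl\B\big(f(x),\delta_V(f(x))/2\big),
\]
and put $P=f^{-1}(y_0)$. Then $\#P\le D$. Let $B_0\subset V$ be a closed ball centered at $y_0$ and disjoint from this compact set. Since $f$ is proper, we can take $B_0$ so small that
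\begin{equation}\label{Eq:Poles}
f^{-1}(B_0)\subset\bigcup_{p\in P}\B(p,\delta_U(p)/2).
\end{equation}
Let $v$ be given by (H4), and put $u=v\circ f$. By (H1), $u$ is positive and $K$-harmonic in $U\sm f^{-1}(B_0)$. By properness, it tends to $0$ at each point of $\partial U$. For $x\in F$, flatness and \eqref{Eq:Sigma} show that $u$ is defined on $\Delta_U(x,R)$ and that
\begin{equation}\label{Eq:Flat}
u(b)\ge u(a)/4\qquad\text{for all }a,b\in\Delta_U(x,R).
\end{equation}

Fix $x\in F$ and write $t=\delta_U(x)$. We claim that
\begin{equation}\label{Eq:Dense}
\dist(\xi,P)<t/4\qquad\text{for every }\xi\in\partial U\text{ with }|\xi-x|\le2t.
\end{equation}
Put $r=t/(8M)$. Since $|x-\xi|\ge t$, we have $U\not\subset\B(\xi,2r)$. Suppose that $\B(\xi,Mr)=\B(\xi,t/8)$ does not meet $f^{-1}(B_0)$. Then Lemma~\ref{Lem:Carleson} provides points $a,b$ with $u(b)\le u(a)/8$. They lie in $\Delta_U(x,R)$ by \eqref{Eq:R}, which contradicts \eqref{Eq:Flat}. Therefore, by \eqref{Eq:Poles}, there is $p\in P$ with
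\[
|p-\xi|<t/8+\delta_U(p)/2\le t/8+|p-\xi|/2 .
\]
This proves \eqref{Eq:Dense}.

Now let $\xi_1\in\partial U$ be a point nearest to $x$. The sphere $\partial\B(\xi_1,t)$ is connected and contains $x$. It also meets $\R^n\sm U$, since $U$ is admissible. So it contains a point $\xi_2\in\partial U$, and $|\xi_2-x|\le2t$. By \eqref{Eq:Dense} there are $p_1,p_2\in P$ with $|p_i-\xi_i|<t/4$. They lie in $\B(x,3t)$ and satisfy $t/2\le|p_1-p_2|\le3t/2$. Lemma~\ref{Lem:Tree} now gives $\#F\le C(n)D$.
\end{proof}

\begin{remark}[The shape of $U$ matters for $n\ge3$]\label{Rem:Shape}
By \cite[Theorem~1.2]{PW}, which extends \cite{Ri85}, for each $n\ge3$ there is $K=K(n)$ with the following property. There are $K$-quasiregular self-maps $g$ of $\R^n\cup\{\infty\}$, of arbitrarily large degree $D$, whose points of local index $D$ form a Cantor set $\mathcal C$.

Normalize by M\"obius maps so that $\infty\in\mathcal C$ and $g(\infty)=\infty$. Some open half-space $V$ contains an unbounded subset of $g(\mathcal C)$. Put $U=g^{-1}(V)$. Each component of $U$ maps onto $V$, and each component of the complement of $U$ maps onto the complement of $V$. Both $V$ and its complement contain points with a single preimage. Hence $U$ is an admissible domain, and $g\colon U\to V$ is proper of degree $D$.

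The set $\mathcal C\cap U$ is not covered by finitely many unit quasihyperbolic balls, and $g$ has valence $D$ in every neighborhood of each of its points. Thus Theorem~\ref{Thm:GB} cannot hold for all admissible $U$ with a constant depending only on $n$ and $K$.
\end{remark}

\section{Proofs of Theorems~\ref{Thm:Main}, \ref{Thm:QI} and~\ref{Thm:QA}}

We begin with an observation used in two of the proofs. Let $S$ be a separated subset of a compact set $A\subset G$. Call $x\in S$ \emph{short} if the component of $A$ containing $x$ lies in $\Delta_G(x,1)$. Such a component contains no other point of $S$. So the number of short points is at most the number of components of $A$. If $x$ is not short, then there is a continuum
\begin{equation}\label{Eq:Ex}
E_x\subset A\cap\ovl\Delta_G(x,1)\quad\text{joining $x$ to }\{k_G(x,\cdot)=1\},
\end{equation}
and $\diam E_x\ge\delta_G(x)/2$ by \eqref{Eq:QH}.

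\begin{proof}[Proof of Theorem~\ref{Thm:QI}]
Let $S$ be a maximal separated subset of $\Lambda\subset U$, and let $F$ be given by Theorem~\ref{Thm:GB}. Remove from $S$ the short points and the points at distance less than $1$ from $F$, and call the remaining set $I$. By Lemma~\ref{Lem:Count}(1),
\begin{equation}\label{Eq:Est1}
\capa(U,\Lambda)\le C\,\#S\le C\,(\#I+D+N).
\end{equation}

For $x\in I$, take $E_x$ as in \eqref{Eq:Ex} and put $W_x=\Lambda'\cap\Delta_U(x,2)$. By Theorem~\ref{Thm:GB}(1) and Lemma~\ref{Lem:Schwarz},
\[
\diam f(E_x)\ge C^{-1}\delta_V(f(x)),\qquad f(W_x)\subset\Delta_V(f(x),3L).
\]
A point of $V$ has at most $d$ preimages in $\Lambda'$, and each of them lies in at most $C(n)$ of the sets $W_x$. So no point belongs to more than $C(n)\,d$ of the open sets $f(W_x)$. Moreover, by \eqref{Eq:Push} and Lemma~\ref{Lem:Count}(2),
\[
\sum_{x\in I}\capa(f(W_x),f(E_x))\le K\sum_{x\in I}\capa(W_x,E_x)\le C\capa(\Lambda',\Lambda).
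\]
We apply Lemma~\ref{Lem:Pack} in the domain $V$ to the compact set $f(\Lambda)$, the continua $f(E_x)$, the points $f(x)$ and the open sets $f(W_x)$. It gives
\[
\#I\le C\,\big(d\,\capa(V,f(\Lambda))\big)^{1/n}\capa(\Lambda',\Lambda)^{1-1/n}.
\]
Together with \eqref{Eq:Est1}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $C_2$ be the constant of Theorem~\ref{Thm:QI}, which we apply with $N=1$. By \eqref{Eq:Pull} and monotonicity of capacity,
\[
\capa(\Lambda',\Lambda)\le Kd\,\capa(B',B),\qquad\capa(V,f(\Lambda))\le\capa(V,B).
\]
If $C\ge4C_2$, the degeneration hypothesis gives $\capa(U,\Lambda)>4C_2D\ge2C_2(D+1)$. So the additive term in Theorem~\ref{Thm:QI} is less than half of the left-hand side. Absorbing it and taking $n$th powers, we get
\[
\capa(U,\Lambda)^n\le(2C_2)^nK^{n-1}d^{\,n}\,\capa(V,B)\,\capa(B',B)^{n-1}.
\]
Raising this to the power $-1/(n-1)$ gives \eqref{Eq:Main}, once $C$ is large enough in terms of $n$, $K$ and $C_2$. The last assertion follows by substituting the collar assumption into \eqref{Eq:Main}.
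\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:QA}]
We first construct disjoint collars around the sets $A_i$. Fix $Z'>Z$. Choose test functions $u_i$ for the terms of $Z$ with $\sum_i\int|\nabla u_i|^n\,dx\le Z'$, and put
\[
w_i=u_i-\max_{j\ne i}u_j,\qquad W_i=\{w_i>0\},
\]
where the maximum is $0$ if $k=1$. The open sets $W_i\subset G$ are pairwise disjoint, and $w_i=1$ on $A_i$. The function $(2w_i-1)_+$ is a test function for $(W_i,A_i)$, and its gradient has norm at most $4\max_j|\nabla u_j|$ almost everywhere. Hence
\begin{equation}\label{Eq:Est2}
\sum_i\capa(W_i,A_i)\le4^n\sum_i\int_{W_i}\max_j|\nabla u_j|^n\,dx\le4^nZ'.
\end{equation}

Let $S_i$ be a maximal separated subset of $A_i$. Let $I$ be the set of pairs $(i,x)$ such that $x\in S_i$ is not short in $A_i$. By Lemma~\ref{Lem:Count}(1),
\[
Y\le C\,(\#I+N).
\]
For $(i,x)\in I$, take a continuum $E_{i,x}\subset A_i$ as in \eqref{Eq:Ex}, and put $W_{i,x}=W_i\cap\Delta_G(x,2)$. Since the sets $W_i$ are disjoint, no point belongs to more than $C(n)$ of the sets $W_{i,x}$. By Lemma~\ref{Lem:Count}(2) and \eqref{Eq:Est2},
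\[
\sum_{(i,x)\in I}\capa(W_{i,x},E_{i,x})\le CZ'.
\]
Lemma~\ref{Lem:Pack}, with $A=\bigcup_iA_i$, $\tau=1/2$ and $L=2$, gives $\#I\le CX^{1/n}(Z')^{1-1/n}$. Letting $Z'\to Z$ completes the proof.
\end{proof}

\begin{remark}[Optimality of the exponent]\label{Rem:Sharp}
The following is a higher-dimensional version of the example in the introduction of \cite{KL}. Let $G=\{x_n>0\}$, let $m\ge1$ be an integer, and let $T\ge1$. As islands take the $N=m^{n-1}$ segments
\[
A_p=[0,T]\times\{p\},\qquad p\in[1,2)^{n-1}\cap m^{-1}\Z^{n-1}.
\]
Parts (1) and (3) of Lemma~\ref{Lem:Count} give $X\le CT$ and $Y\ge m^{n-1}T/C$. The test function $(1-2m\dist(\cdot,A_p))_+$ has energy at most $CmT$, so $Z\le Cm^nT$.

Suppose that, for some $\gamma\in(0,1)$, an inequality $Y\le CX^\gamma Z^{1-\gamma}$ held with $C=C(n)$ whenever $Y$ exceeds a threshold depending on $N$. Taking $T$ large would give $m^{n-1}\le Cm^{n(1-\gamma)}$ for all $m$. This forces $\gamma\le1/n$.
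\end{remark}

\end{document}
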